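# OPTIMAL INVESTMENT WITH RANDOM ENDOWMENTS AND OPTIONS OF ALL STRIKES

Claude

*Autonomous unpublished manuscript*

We consider an agent who trades stocks in continuous time and holds static positions in European options of all strikes and finitely many maturities. The outcomes of such trading are known not to form a closed set in general. We prove that the nonnegative claims affordable with a given capital are closed in probability in a class of models that includes the Heston, lognormal SABR and rough Bergomi models. This yields a fundamental theorem of asset pricing, a superreplication theorem with attainment, and existence and duality for optimal investment with random endowments. We also show that, without the nonnegativity constraint, closedness in $\mathbf L^2$ fails already in the simplest of these models.

*Key words and phrases.* Utility maximization, random endowment, semistatic trading, convex duality, superreplication, stochastic volatility.

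## 1. Introduction

An investor who can buy options has to decide how much of each strike to hold. Since Breeden and Litzenberger (1978), a liquid option market has been modeled by a continuum of strikes, and Carr and Madan (2001) found the optimal position in such a market over one period. In continuous time, the duality theory of Kramkov and Schachermayer (1999, 2003) was extended to static positions by Hugonnier and Kramkov (2004), who made the quantities of the claims variables of the value function. The optimal quantities were studied by İlhan, Jonsson and Sircar (2005) and Siorpaes (2015). These three papers allow finitely many claims.

There is a real obstacle to removing this restriction. Acciaio, Larsson and Schachermayer (2017) constructed a continuous model in which nonnegative outcomes of bounded semistatic strategies converge in every $\mathbf L^p$, $p<\infty$, to a claim that no admissible semistatic strategy dominates. The closedness property behind the usual theory is therefore lost. Positive results were obtained by Nutz, Wiesel and Zhao (2023a, b) and, for smaller families of options, by Rásonyi (2026). They concern discrete time.

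Here we prove closedness in continuous time, for any number of stocks and maturities, and derive the pricing and investment theory from it. Our main assumption is that trading in the stocks rules out no Black–Scholes price. We verify it for the standard stochastic and rough volatility models. On the option prices we impose only conditions that are necessary for a calibrated equivalent martingale measure to exist.

The argument has two parts. Portfolios that stay solvent when their options are valued at convex lower bounds have a compactness property. Under our assumption, solvency at maturity implies solvency of this kind at all times.

Several ingredients have precedents. Convex envelopes appear as hedging prices in Cvitanić, Pham and Touzi (1999), Frey and Sin (1999) and Neufeld (2018). Dolinsky and Neufeld (2018) steer volatility by changes of measure, and we borrow their term *fully incomplete*, although our definition differs. Our parametrization and pricing of option positions come from martingale transport; see Beiglböck, Nutz and Touzi (2017) and Nutz, Stebegg and Tan (2020). A constraint based on worst-case option values is studied, mainly in complete markets, in the preprint *Utility maximisation with model-independent constraints* (arXiv:2512.24371).

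## 2. Main results

The interest rate is $0$. The prices $S=(S^i)_{1\le i\le d}$ of the stocks are continuous and strictly positive semimartingales on $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},\mathbb P)$. The usual conditions hold, $\mathcal F_0$ is trivial and $\mathcal F=\mathcal F_T$. A *wealth process* has the form $X=X_0+H\cdot S$ with $H$ predictable and $S$-integrable. We assume throughout that the set $\mathcal M$ of equivalent local martingale measures is not empty.

Options mature at dates $0<T_1<\dots<T_m=T$, and $T_0\triangleq0$. A *payoff* is a $d$-tuple $g=(g^i)$ of finite Borel functions on $(0,\infty)$, and we write $g(x)=\sum_i g^i(x^i)$. Convexity, boundedness and inequalities between payoffs are understood componentwise. The abbreviation a.e. refers to Lebesgue measure. With $\xi$ standard normal, the Black–Scholes operator with total variance $\theta>0$ is
$$P_\theta\psi(x)\triangleq\mathbb E[\psi(xe^{\sqrt\theta\,\xi-\theta/2})].$$

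We call the market *fully incomplete* if every $S^i_{T_j}$, $j\ge1$, has a density and
$$\operatorname*{ess\,inf}_{\mathbb Q\in\mathcal M}\mathbb E_{\mathbb Q}[g(S_s)\mid\mathcal F_t]\le\sum_{i=1}^dP_{\theta_i}g^i(S^i_t)\tag{1}$$
for all $0\le t<s\le T$, $\theta\in(0,\infty)^d$ and bounded payoffs $g$. Theorem 3 gives examples.

Option prices are given by probability measures $\mu^i_j$ on $(0,\infty)$ with mean $S^i_0$. An integrable payoff $g$ due at $T_j$ costs $\mu_j(g)\triangleq\sum_i\int g^i\,d\mu^i_j$. Let $\mu^i_0$ be the point mass at $S^i_0$, and let $c^i_j(K)\triangleq\int(x-K)^+\mu^i_j(dx)$ be the call prices. We assume that, for all $i$ and $j\ge1$,
$$\mu^i_j\text{ is equivalent to Lebesgue measure and }c^i_{j-1}<c^i_j\text{ on }(0,\infty).\tag{2}$$
The set of *calibrated* measures is
$$\mathcal M_\mu\triangleq\{\mathbb Q\in\mathcal M:\ S^i_{T_j}\text{ has law }\mu^i_j\text{ under }\mathbb Q\text{ for all }i,j\}.$$
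Under a calibrated measure, $S$ has constant mean and is a martingale.

For a convex payoff $\varphi$, put
$$\Gamma_j(\varphi)\triangleq\sum_i\int(c^i_j-c^i_{j-1})(K)\,(\varphi^i)''(dK)\in[0,\infty].$$
This is the price of the calendar spread $\varphi(S_{T_j})-\varphi(S_{T_{j-1}})$. It equals $\mu_j(\varphi)-\mu_{j-1}(\varphi)$ if $\varphi$ is $\mu_j$-integrable.

An *option position* consists of convex payoffs $\varphi_j$ and nonnegative payoffs $k_j$, $1\le j\le m$, with finite *price*
$$p\triangleq\varphi_1(S_0)+\sum_{j=1}^m\big(\Gamma_j(\varphi_j)+\mu_j(k_j)\big).\tag{3}$$
At $T_j$ it pays $g_j(S_{T_j})$, where
$$g_j\triangleq k_j+\varphi_j-\varphi_{j+1},\qquad\varphi_{m+1}\triangleq0.$$
All bounded payoffs, and all finite combinations of long and short calls, can be written in this way. If the $g_j$ are integrable, backward induction shows that so are the $\varphi_j$ and $k_j$, and then $p=\sum_j\mu_j(g_j)$. In every case $p$ depends only on $(g_j)$; see Lemma 1.

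The *collateral value* of the position is
$$O_t\triangleq\varphi_1(S_0)+\sum_{j=1}^m\big(\varphi_j(S_{t\wedge T_j})-\varphi_j(S_{t\wedge T_{j-1}})+k_j(S_{T_j})1_{\{t\ge T_j\}}\big).\tag{4}$$
Thus $O_t=\sum_{l<j}g_l(S_{T_l})+\varphi_j(S_t)$ for $T_{j-1}\le t<T_j$, and $O_T=\sum_jg_j(S_{T_j})$.

A *portfolio* is a wealth process $X$ together with an option position. Its *cost* is $X_0+p$ and its *value* is $W\triangleq X+O$. It is *solvent* if $W\ge0$. It is *elementary* if all $\varphi_j$ and $k_j$ are continuous and piecewise linear with finitely many kinks, so that only finitely many calls are held. For $x\ge0$, let
$$\mathcal C(x)\triangleq\{h\in\mathbf L^0_+:\ h\le W_T\text{ for a solvent portfolio of cost at most }x\}.$$

**THEOREM 1.** *Let the market be fully incomplete and let (2) hold. Then $\mathcal M_\mu\ne\varnothing$. For $h\in\mathbf L^0_+$ and $x>0$, the following are equivalent:*

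(i) *$\mathbb E_{\mathbb Q}[h]\le x$ for all $\mathbb Q\in\mathcal M_\mu$.*

(ii) *$h\in\mathcal C(x)$.*

(iii) *$h$ is a limit in probability of nonnegative claims dominated by terminal values of solvent elementary portfolios of cost at most $x$.*

**REMARK 1.** In a fully incomplete market, (2) is also necessary for $\mathcal M_\mu\neq\varnothing$. Indeed, the theorem gives $\mathbb Q'\in\mathcal M$ with lognormal marginals of strictly increasing variance. Any $\mathbb Q\in\mathcal M_\mu$ is equivalent to $\mathbb Q'$, so its marginals are equivalent to Lebesgue measure. Further, $c^i_j(K)-c^i_{j-1}(K)$ is the $\mathbb Q$-mean of
$$(S^i_{T_j}-K)^+-(S^i_{T_{j-1}}-K)^+-1_{\{S^i_{T_{j-1}}\ge K\}}(S^i_{T_j}-S^i_{T_{j-1}}).$$
This variable is nonnegative and has positive mean under $\mathbb Q'$, hence under $\mathbb Q$.

The theorem can be restated with the conventional notion of admissibility. Let $\mathcal C'(x)$ be the set of $h\in\mathbf L^0_+$ such that $h\le X_T+\sum_jg_j(S_{T_j})$, where each $g_j$ is $\mu_j$-integrable, the wealth process $X$ is a supermartingale under every $\mathbb Q\in\mathcal M_\mu$, and $X_0+\sum_j\mu_j(g_j)\le x$.

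**COROLLARY 1.** *Under the conditions of Theorem 1, $\mathcal C'(x)\subset\mathcal C(x)$ for $x>0$. If, for some constant $L$ and all $i,j$,*
$$c^i_j-c^i_0\le L\,(c^i_j-c^i_{j-1}),\tag{5}$$
*then $\mathcal C'(x)=\mathcal C(x)$, and this set is closed in probability.*

Condition (5) always holds when $m=1$. Hence the example of Acciaio, Larsson and Schachermayer (2017) has no counterpart in a fully incomplete market.

We turn to optimal investment. Let $U:(0,\infty)\to\mathbf R$ be strictly increasing, strictly concave and continuously differentiable, with $U'(0)=\infty$ and $U'(\infty)=0$. Put $V(y)\triangleq\sup_{x>0}\{U(x)-xy\}$.

A solvent portfolio is *fair* if $\mathbb E_{\mathbb Q}[W_T]$ equals its cost for all $\mathbb Q\in\mathcal M_\mu$. In analogy with Hugonnier and Kramkov (2004), a solvent portfolio minus a fair one is called an *acceptable strategy*. Its cost and value are the corresponding differences.

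The agent has capital $x$ and holds quantities $q\in\mathbf R^N$ of nontraded claims $f=(f_l)_{1\le l\le N}$. We assume that
$$\textstyle\sum_l|f_l|\le W^*_T\quad\text{for the value }W^*\text{ of a fair portfolio.}\tag{6}$$
Let $\mathcal C(x,q)$ be the set of $h\in\mathbf L^0_+$ with $h\le W_T+\langle q,f\rangle$ for an acceptable strategy of cost at most $x$. On the open convex cone
$$\mathcal K\triangleq\Big\{(x,q):\ x+\inf_{\mathbb Q\in\mathcal M_\mu}\langle q,\mathbb E_{\mathbb Q}[f]\rangle>0\Big\},$$
we consider the problem
$$u(x,q)\triangleq\sup_{h\in\mathcal C(x,q)}\mathbb E[U(h)].\tag{7}$$
For $(y,r)\in\mathbf R^{N+1}$, let $\mathcal D(y,r)$ be the set of $Y\in\mathbf L^0_+$ such that $\mathbb E[Yh]\le xy+\langle q,r\rangle$ for all $(x,q)\in\mathcal K$ and $h\in\mathcal C(x,q)$. With $\inf\varnothing=\infty$, the dual problem is
$$v(y,r)\triangleq\inf_{Y\in\mathcal D(y,r)}\mathbb E[V(Y)].\tag{8}$$

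**THEOREM 2.** *Assume the conditions of Theorem 1 and (6). Suppose that $u(\cdot,0)$ is finite and $u(x,0)/x\to0$ as $x\to\infty$. Then $u$ is finite and concave on $\mathcal K$, and for every $(x,q)\in\mathcal K$:*

(i) *Problem (7) has a unique solution $\widehat h$, and $\widehat h=\widehat W_T+\langle q,f\rangle$ for an acceptable strategy of cost at most $x$. If $q=0$, this strategy can be chosen solvent, and $u(x,0)$ is also the supremum over solvent elementary portfolios.*

(ii) *We have*
$$u(x,q)=\min_{(y,r)}\{v(y,r)+xy+\langle q,r\rangle\}.$$
*Every $(y,r)\in\partial u(x,q)$ attains the minimum. For such $(y,r)$, the variable $\widehat Y=U'(\widehat h)$ solves (8) and $\mathbb E[\widehat Y\widehat h]=xy+\langle q,r\rangle$.*

**REMARK 2.** The growth condition is that of Kramkov and Schachermayer (2003). It holds, for instance, if $U$ is bounded above.

Condition (6) covers claims that cannot be superreplicated with stocks. Let $d=1$ and let $\log$ be $\mu_m$-integrable. The choice $\varphi_j=-2\log$, $k_j=0$, $X=2\log S_0+2\int dS/S$ gives the realized variance $W=\langle\log S\rangle$. By Theorem 1, $W_T$ is integrable under calibrated measures, so $X$ is a martingale under them and the portfolio is fair. Using lognormal marginals of large variance, we also see that $\sup_{\mathbb Q\in\mathcal M}\mathbb E_{\mathbb Q}[W_T]=\infty$.

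We next describe a class of fully incomplete markets. Suppose that, under some $\mathbb Q_0\in\mathcal M$,
$$\frac{dS^i_t}{S^i_t}=\sigma^i(\zeta^i_t)\,dB^i_t,\qquad\zeta^i_t=a^i(t)+\int_0^t\kappa^i(t-r)\,dZ^i_r,\qquad dZ^i=b^i\,dt+dM^i+\eta^i\,d\bar B^i.\tag{9}$$
Here $\zeta$ is continuous, $b^i$ and $\eta^i$ are predictable, the $B^i$ are possibly correlated Brownian motions and the $M^i$ are continuous local martingales. The $d$-dimensional Brownian motion $\bar B$ is orthogonal to all $B^i$ and $M^i$. We require:

(a) Each $a^i$ is Hölder continuous. Each $\kappa^i$ is nonzero, completely monotone and in $L^\gamma(0,T)$ for some $\gamma>2$.

(b) Each $\sigma^i:\mathbf R\to[0,\infty)$ is locally Hölder continuous and maps an open interval $I^i$ onto $(0,\infty)$. For every $t$, $\zeta_t\in I\triangleq\prod_iI^i$ almost surely.

(c) There are continuous functions $\Lambda,\lambda$ on $\mathbf R^d$, with $\lambda>0$ on $I$, such that $|b^i|\le\Lambda(\zeta)$, $d\langle M^i\rangle\le\Lambda(\zeta)\,dt$ and $\lambda(\zeta)\le|\eta^i|\le\Lambda(\zeta)$.

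**THEOREM 3.** *Under (a)–(c), the market (9) is fully incomplete.*

For any correlation in $(-1,1)$, this covers the Heston model ($\kappa=1$, $\sigma(z)=\sqrt{z^+}$), with or without the Feller condition. It also covers the lognormal SABR, Hull–White and Scott models ($\kappa=1$, $\sigma=\exp$) and the rough Bergomi model ($\kappa(t)=t^{H-1/2}$, $0<H<1/2$, $\sigma=\exp$).

The last theorem shows that the lower bound on wealth is essential. It applies, for example, to $\sigma_t=\exp(\bar B_t)$.

**THEOREM 4.** *Let $d=1$ and $dS=S\sigma\,dB$, in the filtration of independent Brownian motions $B,\bar B$. Let $\sigma>0$ be continuous and adapted to $\bar B$. Suppose that, for some $t\in(0,T)$, the law of $\int_t^T\sigma_r^2\,dr$ given $\mathcal F_t$ is almost surely atomless. Let $\mathcal U$ be the space of terminal values of wealth processes that are square-integrable martingales, and let $\mathcal V$ be the space of square-integrable functions of $S_T$. Then $\mathcal U+\mathcal V$ is not closed in $\mathbf L^2$.*

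**REMARK 3.** We do not treat jumps, bounded volatility or a continuum of maturities. In Theorem 2, uniqueness is asserted for the terminal wealth only.

## 3. Proofs of the main theorems

Theorems 1 and 2 rest on the following proposition. Its first part does not use (1).

**PROPOSITION 1.** *Assume the conditions of Theorem 1.*

(i) *For $x\ge0$, the set $\mathcal C(x)$ is closed in probability.*

(ii) *If the value $W$ of a portfolio is bounded below by a constant and $W_T\ge0$, then there is a solvent portfolio with the same cost and the same terminal value.*

We need three lemmas, in which these conditions remain in force.

If a finite Borel function $\psi$ on an open interval has a convex minorant, let $\operatorname{conv}\psi$ be the supremum of all convex functions that are at most $\psi$ a.e. These functions are continuous, so a countable subfamily has the same supremum. Hence $\operatorname{conv}\psi\le\psi$ a.e., and $\operatorname{conv}\psi$ is finite and convex.

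**LEMMA 1.** *Given an option position, put $\varphi^*_{m+1}=0$ and*
$$\varphi^*_j\triangleq\operatorname{conv}(g_j+\varphi^*_{j+1}),\qquad k^*_j\triangleq(g_j+\varphi^*_{j+1}-\varphi^*_j)^+.$$
*Then $(\varphi^*_j,k^*_j)$ is an option position with the same price and, a.e., the same payoffs $g_j$.*

PROOF. By backward induction, $g_j+\varphi^*_{j+1}\ge\varphi_j$. Hence $\varphi_j^*$ is well defined and $\delta_j\triangleq\varphi^*_j-\varphi_j\ge0$. The positive part in $k_j^*$ matters only on a null set. The payoffs therefore agree a.e., and
$$k^*_j+\delta_j=k_j+\delta_{j+1}\quad\text{a.e.}\tag{10}$$

For the prices, we treat one stock at a time. By (2) and Strassen's theorem, there is a kernel $\pi$ that carries $\mu_{j-1}$ to $\mu_j$ and such that $\pi(x,\cdot)$ has mean $x$. For convex $\varphi$, with right derivative $\varphi'$,
$$\varphi(y)-\varphi(x)-\varphi'(x)(y-x)=\int\big[(y-K)^+-(x-K)^+-1_{\{x\ge K\}}(y-x)\big]\varphi''(dK).$$
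The integrand is nonnegative, so Tonelli's theorem gives $\Gamma_j(\varphi)=\mu_{j-1}(\pi\varphi-\varphi)$. All four terms in the identity
$$(\pi\varphi^*_j-\varphi^*_j)+\delta_j=(\pi\varphi_j-\varphi_j)+\pi\delta_j$$
are nonnegative. Integrating against $\mu_{j-1}$, adding $\mu_j(k_j^*)$ and using (10), we get
$$\Gamma_j(\varphi^*_j)+\mu_j(k^*_j)+\mu_{j-1}(\delta_j)=\Gamma_j(\varphi_j)+\mu_j(k_j)+\mu_j(\delta_{j+1}).$$
Since $\delta_{m+1}=0$, backward induction shows that every term is finite. Now sum over $j$ and use $\mu_0(\delta_1)=\varphi_1^*(S_0)-\varphi_1(S_0)$. □

A *wealth process on* $[t,s]$ is a process $Y_r=Y_t+\int_t^rH\,dS$ with $Y_t$ finite and $\mathcal F_t$-measurable.

**LEMMA 2.** *Let $t<s$, let $Y$ be a wealth process on $[t,s]$ bounded below by a constant, and let $g$ be a bounded payoff. If $Y_s+g(S_s)\ge0$, then $Y_t+(\operatorname{conv}g)(S_t)\ge0$.*

PROOF. Put $Rg\triangleq(\inf_{\theta>0}P_\theta g^i)_i$. The infimum may be taken over rational $\theta$. On each set $\{Y_t\le n\}$, the process $Y$ is a supermartingale under every $\mathbb Q\in\mathcal M$. Hence (1) gives $Y_t+Rg(S_t)\ge0$. Applying this on $n$ consecutive subintervals of $[t,s]$, we obtain
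$$Y_t+R^ng(S_t)\ge0,\qquad n\ge1.$$

We now argue componentwise. The functions $R^ng$ are uniformly bounded and upper semicontinuous. Letting $\theta\downarrow0$ shows that $R^{n+1}g\le R^ng$, and that $Rg\le g$ at the Lebesgue points of $g$. The limit $\psi$ of $R^ng$ is thus upper semicontinuous and $\psi\le g$ a.e.

From $R^{n+1}g\le P_\theta R^ng$ we get $\psi\le P_\theta\psi$ for all $\theta$. Hence $P_\varepsilon\psi$ is nondecreasing in $\varepsilon$, and
$$\tfrac12x^2(P_\varepsilon\psi)''=\partial_\varepsilon P_\varepsilon\psi\ge0.$$
The inequality $\psi\le P_\varepsilon\psi$ and upper semicontinuity give $P_\varepsilon\psi\to\psi$ pointwise as $\varepsilon\downarrow0$. So $\psi$ is convex and $\psi\le\operatorname{conv}g$. □

**LEMMA 3.** *Lemma 2 remains true if $g$ is any payoff with a convex minorant and $Y\ge-\psi(S)$ for a continuous function $\psi$ on $(0,\infty)^d$.*

PROOF. Fix $n\ge2$ and put
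$$J=[1/(2n),2n],\qquad G=\{S_t\in(1/n,n)^d\},\qquad\chi^i(x)=\operatorname{dist}(x,[1/n,n]).$$
Choose $C>0$ with $\psi\le C$ on $J^d$ and $g^i\ge-C$ on $J$. Let $A=2n(d+1)C$, and define a bounded payoff by
$$\widetilde g^i(x)=\big(g^i(x)\wedge dC\big)1_J(x)+A\chi^i(x)-Ax.$$

On $G$, let $\tau$ be the first time after $t$ at which $S$ reaches the boundary of $J^d$. Let $\Delta\in\{-1,0,1\}^d$ be the vector of right derivatives of $\chi$ at $S_\tau$, and set
$$\widetilde Y_r=Y_{r\wedge\tau}-A\langle\Delta,S_r-S_{r\wedge\tau}\rangle+A\textstyle\sum_iS^i_r.$$
Off $G$, let $\widetilde Y$ be the constant $\sup|\widetilde g|$. Then $\widetilde Y$ is a wealth process on $[t,s]$. It is bounded below, because $|\Delta^i|\le1$ and $S_\tau\in J^d$.

We check that $\widetilde Y_s+\widetilde g(S_s)\ge0$. On $G\cap\{\tau>s\}$, this sum is at least $Y_s+\sum_i\big(g^i(S^i_s)\wedge dC\big)$. If no term is truncated, this is nonnegative by assumption. Otherwise it is at least $-C+dC-(d-1)C=0$. On $G\cap\{\tau\le s\}$, convexity of $\chi$ bounds the sum below by $-C-dC+A\chi(S_\tau)$, and $\chi(S_\tau)\ge1/(2n)$.

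Let $e_n$ be the convex envelope of the restriction of $g$ to $(1/n,n)$. On that interval, $\widetilde g^i(x)+Ax\le g^i(x)$. Lemma 2 therefore gives $Y_t+e_n(S_t)\ge0$ on $G$. As $n\to\infty$, the functions $e_n\ge\operatorname{conv}g$ decrease to a convex function that is at most $g$ a.e. This limit is $\operatorname{conv}g$. □

PROOF OF PROPOSITION 1. We begin with (ii). Keep $X$, and replace the option position by that of Lemma 1. The cost is unchanged. So is the terminal value, because the $S^i_{T_j}$ have densities. Denote the new value process by $W'$.

Suppose that $W'_{T_j}\ge0$, as is true for $j=m$. For $t\in[T_{j-1},T_j)$, consider $Y=X+\sum_{l<j}g_l(S_{T_l})$ on $[t,T_j]$. The lower bound on $W$ and continuity give $Y\ge-C-\varphi_j(S)$ for a constant $C$. Moreover,
$$Y_{T_j}+(g_j+\varphi^*_{j+1})(S_{T_j})=W'_{T_j}\ge0.$$
By Lemma 3, $W'_t=Y_t+\varphi^*_j(S_t)\ge0$. Backward induction and right continuity prove (ii).

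For (i), let $h^n\in\mathcal C(x)$ converge almost surely to $h$, and let $(X^n,\varphi^n,k^n)$ be corresponding solvent portfolios. Adding an affine function to $\varphi^n_j$ changes (4) by a wealth process, which can be subtracted from $X^n$ with no change in value or cost. We may thus assume that
$$\varphi_j^{n,i}\ge0=\varphi_j^{n,i}(S_0^i).\tag{11}$$
The cost is then the sum of the nonnegative terms $X^n_0$, $\Gamma_j(\varphi^n_j)$ and $\mu_j(k^n_j)$.

The functions $c^i_j-c^i_{j-1}$ are continuous and strictly positive. Hence the measures $(\varphi^{n,i}_j)''$ are bounded on compact sets, uniformly in $n$. By (11), along a subsequence, $\varphi^n_j\to\varphi_j$ locally uniformly, the second derivatives converge vaguely, and $X_0^n\to x_0$.

Every $\mathbf L^1$-bounded sequence of nonnegative variables has forward convex combinations that converge almost surely to a finite limit [Delbaen and Schachermayer (1994), Lemma A1.1]. Taking such combinations of the portfolios and the claims, we may assume that $k^n_j\to k_j$ a.e. Lower semicontinuity gives
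$$x_0+\textstyle\sum_j\big(\Gamma_j(\varphi_j)+\mu_j(k_j)\big)\le x.\tag{12}$$

Extend all processes as constants after $T$. By (4), $O^n\to O$ uniformly in time, almost surely, so $\sup_n|O^n|$ is finite and càdlàg. It is also predictable, because $S_{T_j}$ is $\mathcal F_{T_j-}$-measurable. It is therefore locally bounded: there are stopping times $\tau_l\uparrow\infty$ with $|O^n_{t\wedge\tau_l}|\le l$ for all $n$ and $t$. Solvency gives $X^n_{t\wedge\tau_l}\ge-l$, so these stopped processes are supermartingales under every $\mathbb Q\in\mathcal M$.

By further convex combinations and a diagonal argument, we may assume that $X^n_{t\wedge\tau_l}$ converges almost surely for all $l$ and all rational $t$. By Fatou's lemma, the limits form a supermartingale along the rationals. Their right limits define a càdlàg process $Z^l$ that is a supermartingale under every $\mathbb Q\in\mathcal M$, with
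$$Z^l_0\le x_0,\qquad Z^l_t\ge-O_{t\wedge\tau_l}.$$
On $\{\tau_l\ge T\}$, all the processes $Z^r$, $r\ge l$, coincide. They therefore converge to an adapted càdlàg process $Z$ with
$$Z_0\le x_0,\qquad Z+O\ge0,\qquad Z_T+O_T\ge h.$$
For $r\ge l$, the process $Z^r$ stopped at $\tau_l$ is a supermartingale bounded below by $-l$. Letting $r\to\infty$ shows that $Z$ is a local supermartingale under every $\mathbb Q\in\mathcal M$.

The optional decomposition theorem [Kramkov (1996); Föllmer and Kabanov (1998), Theorem 1] writes such a process as $Z_0+H\cdot S$ minus an increasing process starting at $0$. Hence $X=x_0+H\cdot S\ge Z$. The portfolio $(X,\varphi,k)$ is solvent, dominates $h$ and, by (12), costs at most $x$. □

PROOF OF THEOREM 1. Consider the convex cone
$$\mathcal A\triangleq\{h\in\mathbf L^\infty:\ h+z\in\mathcal C(z)\text{ for some }z>0\},$$
which contains $-\mathbf L^\infty_+$. Proposition 1(ii) implies that, for $x\ge0$,
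$$h\in\mathcal A,\quad h+x\ge0\quad\Longrightarrow\quad h+x\in\mathcal C(x).\tag{13}$$
By (13) with $x=1$ and Proposition 1(i), the intersection of $\mathcal A$ with the unit ball is closed in probability. By the Krein–Šmulian theorem, $\mathcal A$ is weak* closed.

A solvent portfolio of cost at most $0$ has $W_0=0$, affine $\varphi_j$ and $k_j=0$ a.e. Its value is a nonnegative wealth process starting at $0$, and so vanishes. Thus $\mathcal C(0)=\{0\}$, and (13) gives $\mathcal A\cap\mathbf L^\infty_+=\{0\}$. For a cone with these properties, the Kreps–Yan theorem [Delbaen and Schachermayer (2006), Section 5.2] provides an equivalent probability $\mathbb Q^*$ that is nonpositive on $\mathcal A$.

The cone contains $\pm X_T$ for every bounded wealth process with $X_0=0$. It also contains $\pm(g(S_{T_j})-\mu_j(g))$ for every bounded payoff $g$. So every equivalent probability that is nonpositive on $\mathcal A$ is calibrated. In particular, $\mathcal M_\mu\ne\varnothing$.

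(i) ⇒ (ii). Let $\mathbb Q\ll\mathbb P$ be a probability that is nonpositive on $\mathcal A$. Then $(1-\varepsilon)\mathbb Q+\varepsilon\mathbb Q^*$ is calibrated for $0<\varepsilon<1$, and so $\mathbb E_{\mathbb Q}[h\wedge n]\le x$. The bipolar theorem gives $(h\wedge n)-x\in\mathcal A$. By (13), $h\wedge n\in\mathcal C(x)$, and by Proposition 1(i), $h\in\mathcal C(x)$.

(ii) ⇒ (iii). Let $(X,\varphi,k)$ be solvent, with cost at most $x$ and $W_T\ge h$. Truncating and then discretizing $\varphi_j''$, we find convex $\varphi^n_j$, piecewise linear with finitely many kinks, such that $\varphi^n_j\to\varphi_j$ locally uniformly and $\Gamma_j(\varphi^n_j)\to\Gamma_j(\varphi_j)$. Choose continuous $k^n_j\ge0$, also piecewise linear with finitely many kinks, converging to $k_j$ in $L^1(\mu_j)$ and a.e. Then $O^n\to O$ uniformly, almost surely.

Fix $\varepsilon>0$, and let $\tau_n$ be the first time that $X+\varepsilon+O^n\le0$. Then $\mathbb P(\tau_n\le T)\to0$. For large $n$, this process starts above zero. It has only upward jumps, so it is nonnegative on $[0,\tau_n]$.

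After $\tau_n$, replace the stock position by $-\nabla\varphi^n_j(S_{\tau_n\vee T_{j-1}})$ on $(\tau_n\vee T_{j-1},T_j]$, using right derivatives. By convexity and (4), the value never falls below its level at $\tau_n$. We obtain solvent elementary portfolios whose costs are eventually at most $x+2\varepsilon$ and whose terminal values tend to $W_T+\varepsilon$ in probability. Multiply them by $x/(x+2\varepsilon)$, take the minimum of the terminal value with $h$, and let $\varepsilon\downarrow0$.

(iii) ⇒ (i). In a solvent elementary portfolio, $X_t\ge-C(1+\sum_{i,j}S^i_{t\wedge T_j})$ for some $C$. Under $\mathbb Q\in\mathcal M_\mu$ this bound is a martingale, so $X$ is a supermartingale. Also $\mathbb E_{\mathbb Q}[O_T]=p$. Hence $\mathbb E_{\mathbb Q}[W_T]$ is at most the cost, and Fatou's lemma gives (i). □

PROOF OF COROLLARY 1. Elements of $\mathcal C'(x)$ satisfy assertion (i) of Theorem 1. Conversely, normalize a solvent portfolio as in (11). By (5),
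$$\mu_{j-1}(\varphi_j)\le\mu_j(\varphi_j)=\sum_i\int(c^i_j-c^i_0)(K)\,(\varphi^i_j)''(dK)\le L\,\Gamma_j(\varphi_j)<\infty.$$
So the $g_j$ are integrable and $p=\sum_j\mu_j(g_j)$. For $\mathbb Q\in\mathcal M_\mu$, Jensen's inequality gives
$$X_t\ge-O_t\ge-\mathbb E_{\mathbb Q}\Big[\sum_j(\varphi_j+k_j)(S_{T_j})\Bigm|\mathcal F_t\Big].$$
Therefore $X$ is a $\mathbb Q$-supermartingale. □

PROOF OF THEOREM 2. We first show that, for $(x,q)\in\mathcal K$,
$$\mathcal C(x,q)=\{h\in\mathbf L^0_+:\ \mathbb E_{\mathbb Q}[h]\le x+\langle q,\mathbb E_{\mathbb Q}[f]\rangle\text{ for all }\mathbb Q\in\mathcal M_\mu\}.\tag{14}$$
The inclusion ⊂ follows from Theorem 1 and the definition of a fair portfolio. For the converse, let $z$ be the cost of the fair portfolio with value $\bar W=1+\max_l|q_l|\,W^*$. If $h$ belongs to the right-hand side, Theorem 1 gives $h-\langle q,f\rangle+\bar W_T\in\mathcal C(x+z)$. Subtracting the fair portfolio proves (14).

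By (14), $\mathcal C(x,q)$ is a polar set in $\mathbf L^0_+$, is bounded in probability and contains a positive constant. It is contained in $\mathcal C(x+z)=\mathcal C(x+z,0)$. It follows that $u$ is finite and concave, and that
$$\phi(t)\triangleq u(tx,tq)=\sup_{h\in\mathcal C(x,q)}\mathbb E[U(th)]$$
satisfies $\phi(t)/t\to0$ as $t\to\infty$. Under these conditions, Theorem 3.1 of Kramkov and Schachermayer (1999) and Theorem 4 of Kramkov and Schachermayer (2003) show that (7) has a unique solution $\widehat h$, that $\phi$ is differentiable, and that $\phi'(1)=\mathbb E[\widehat hU'(\widehat h)]$.

Since $U$ is strictly increasing, a strategy that dominates $\widehat h$ attains it. The supremum of expected utility over a convex subset of $\mathbf L^0_+$ containing a positive constant does not change under closure in probability [Hugonnier and Kramkov (2004), Lemma 11]. Together with Theorem 1, this proves (i).

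Let $(y,r)\in\partial u(x,q)$ and $\widehat Y=U'(\widehat h)$. Then $xy+\langle q,r\rangle=\phi'(1)=\mathbb E[\widehat Y\widehat h]$. For $(x',q')\in\mathcal K$ and $h\in\mathcal C(x',q')$, we have $\widehat h+\varepsilon h\in\mathcal C(x+\varepsilon x',q+\varepsilon q')$. Hence
$$\varepsilon^{-1}\mathbb E[U(\widehat h+\varepsilon h)-U(\widehat h)]\le x'y+\langle q',r\rangle.$$
Monotone convergence as $\varepsilon\downarrow0$ gives $\widehat Y\in\mathcal D(y,r)$.

Finally, the inequality $U(\widehat h)\le V(Y)+Y\widehat h$ yields $u(x,q)\le v(y',r')+xy'+\langle q,r'\rangle$ for all $(y',r')$. It is an equality for $Y=\widehat Y$, which proves (ii). □

Theorem 3 requires two estimates. We write $\|\cdot\|_\alpha$ for the $\alpha$-Hölder norm, including the supremum norm, and $*$ for convolution in time.

**LEMMA 4.** *Let $\kappa\ge0$ be nonincreasing and in $L^\gamma(0,T)$, and let $0<\alpha<1/2-1/\gamma$. If $Z$ is a continuous semimartingale whose drift and quadratic variation have densities bounded by $C$, then*
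$$\mathbb E\|\kappa*dZ\|_\alpha\le C'\|\kappa\|_{L^\gamma},$$
*where $C'$ depends only on $C,\alpha,\gamma,T$.*

PROOF. Since $(a-b)^2\le a^2-b^2$ for $a\ge b\ge0$,
$$\int_0^\delta\kappa^2+\int_0^{T-\delta}(\kappa(r)-\kappa(r+\delta))^2\,dr\le2\int_0^\delta\kappa^2\le2\|\kappa\|^2_{L^\gamma}\delta^{1-2/\gamma}.$$
By the Burkholder–Davis–Gundy and Cauchy–Schwarz inequalities, an increment of $\kappa*dZ$ over a time $\delta$ has $\mathbf L^n$-norm at most $C_n\|\kappa\|_{L^\gamma}\delta^{1/2-1/\gamma}$, for every $n$. Kolmogorov's criterion gives the result. □

The next lemma lets us handle discontinuous payoffs. Its proof uses the method of Fournier and Printems (2010) and Debussche and Romito (2014).

**LEMMA 5.** *Let $dY=\sigma\,dB-\frac12\sigma^2\,dr$ on $[t,s]$, where $B$ is a Brownian motion and $\sigma$ is adapted. Suppose that $c\le\sigma\le1/c$ and $|\sigma_r-\sigma_{r'}|\le|r-r'|^\beta/c$, with $c>0$ and $0<\beta\le1/2$. For Borel $\psi$ with $|\psi|\le1$, put $\psi_\delta(y)=\mathbb E[\psi(y+\delta\xi)]$. Then*
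$$|\mathbb E[\psi(Y_s)]-\mathbb E[\psi_\delta(Y_s)]|\le C\delta^{\beta/(1+\beta)},\qquad0<\delta\le\delta_0,$$
*where $C$ and $\delta_0$ depend only on $c$, $\beta$ and $s-t$. In particular, $Y_s$ has a density.*

PROOF. Let $\varepsilon=\delta^{2/(1+\beta)}\le1\wedge(s-t)$ and $Y'=Y_{s-\varepsilon}+\sigma_{s-\varepsilon}(B_s-B_{s-\varepsilon})$. Then $\mathbb E|Y_s-Y'|\le C\varepsilon^{1/2+\beta}$. The function $\Psi=\psi_{\delta/2}-\psi_\delta$ has Lipschitz constant at most $C/\delta$.

Given $\mathcal F_{s-\varepsilon}$, the variable $Y'$ is normal with variance at least $c^2\varepsilon$. A shift by $z$ therefore changes its law by at most $C|z|/\sqrt\varepsilon$ in total variation, and so $|\mathbb E[\Psi(Y')]|\le C\delta/\sqrt\varepsilon$. Thus
$$|\mathbb E[\Psi(Y_s)]|\le C\big(\varepsilon^{1/2+\beta}/\delta+\delta/\sqrt\varepsilon\big)=2C\delta^{\beta/(1+\beta)}.$$
Summing over $\delta,\delta/2,\delta/4,\dots$ proves the estimate for continuous $\psi$. It is then a bound in total variation, and holds for Borel $\psi$. It also exhibits the law of $Y_s$ as a limit in total variation of absolutely continuous laws. □

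PROOF OF THEOREM 3. By Lemma 4 and localization, there is $\alpha\in(0,1/2-1/\gamma)$ such that $\zeta$ is almost surely $\alpha$-Hölder continuous, and so is, for each $t$, the $\mathcal F_t$-measurable path
$$A^i_r\triangleq a^i(r)+\int_0^t\kappa^i(r-r')\,dZ^i_{r'},\qquad r\ge t.$$

Fix $s>0$. The volatility $\sigma^i(\zeta^i)$ is almost surely Hölder continuous and positive at $s$. So the events on which it obeys the bounds of Lemma 5 on $[t,s]$, for rational $t<s$, $c$ and $\beta$, cover $\Omega$ up to a null set. Freeze the volatility when these bounds first fail, and replace it by $1$ if they fail at $t$. By Lemma 5, $\log S^i_s$ agrees on each of these events with a variable that has a density. Hence $S^i_s$ has a density.

To prove (1), fix $t<s$, $\theta$ and $g$. Choose $w\in I$ with $\sigma^i(w^i)^2(s-t)=\theta_i$. Let $G\in\mathcal F_t$ be any event of positive probability on which $\|A\|_\alpha$ is bounded and $\zeta_t$ lies in a compact box $J\subset I$ containing $w$. Such events exhaust $\Omega$. It therefore suffices to find $\mathbb Q^\varepsilon\in\mathcal M$, equal to $\mathbb Q_0$ on $\mathcal F_t$, such that
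$$\lim_{\varepsilon\downarrow0}\mathbb E_{\mathbb Q^\varepsilon}[g^i(S^i_s)\mid G]=\mathbb E_{\mathbb Q_0}[P_{\theta_i}g^i(S^i_t)\mid G],\qquad1\le i\le d.\tag{15}$$

Choose $\rho>0$ so that the closed $\rho$-neighborhood of $J$ lies in $I$, and let $\varepsilon<\min\{\rho,(s-t)/2\}$. Let $z$ be the path that moves linearly from $\zeta_t$ to $w$ on $[t,t+\varepsilon]$ and then stays at $w$. Put
$$D=\zeta-z,\qquad\tau=s\wedge\inf\{r\ge t:|D_r|\ge\rho\}.$$
For $n\ge1$, define $\mathbb Q_n$ by the stochastic exponential
$$\frac{d\mathbb Q_n}{d\mathbb Q_0}=\mathcal E\Big(-n\sum_i\int1_G1_{(t,\tau]}\frac{D^i}{\eta^i}\,d\bar B^i\Big)_T.$$
The integrand is bounded by (c). Orthogonality shows that each $B^i$ remains a Brownian motion, so $\mathbb Q_n\in\mathcal M$. Also $\mathbb Q_n=\mathbb Q_0$ on $\mathcal F_t$.

We now condition on $G$, omit the index $i$ and start convolutions at $t$. Under $\mathbb Q_n$, the process
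$$\widetilde Z_r=Z_{r\wedge\tau}-Z_t+n\int_t^{r\wedge\tau}D_{r'}\,dr'$$
satisfies the hypothesis of Lemma 4 with a constant independent of $n$. With $F=A-z$, we have $F_t=0$ and
$$D+n\kappa*D=F+\kappa*d\widetilde Z\qquad\text{on }[t,\tau].$$
Let $R_n$ be the resolvent of $n\kappa$, defined by $R_n+n\kappa*R_n=n\kappa$. Solving the linear equation and using the stochastic Fubini theorem gives
$$D=(F-R_n*F)+n^{-1}R_n*d\widetilde Z\qquad\text{on }[t,\tau].\tag{16}$$

The resolvent of a locally integrable, completely monotone kernel is completely monotone and has integral at most $1$ [Gripenberg, Londen and Staffans (1990), Theorem 5.3.1]. Hence $0\le R_n/n\le\kappa$ and $\|R_n/n\|_{L^1}\le1/n$. By dominated convergence, $R_n/n\to0$ in $L^\gamma(0,T)$. By Lemma 4, the expected $\alpha$-Hölder norm of the last term in (16) tends to zero.

The function $e_n(r)=1-\int_0^rR_n$ is nonnegative and nonincreasing, and solves $e_n+n\kappa*e_n=1$. Therefore $e_n(r)\le1/(n\int_0^r\kappa)\to0$ for $r>0$, so $R_n$ is an approximate identity. Extend $F$ by zero before $t$. Then $F-R_n*F\to0$ uniformly, while its $\alpha$-Hölder norm stays bounded. It thus tends to zero in $\|\cdot\|_{\alpha/2}$, uniformly on $G$.

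It follows from (16) that $\mathbb Q_n(\tau<s\mid G)\to0$. We can then choose $\mathbb Q^\varepsilon=\mathbb Q_{n(\varepsilon)}$ such that, on $[t,s]$,
$$\mathbb Q^\varepsilon(\|D\|_{\alpha/2}>\varepsilon\mid G)<\varepsilon.$$

Freeze the volatility when the running Hölder norm of $D$ first exceeds $\varepsilon$. This changes $S_s$ with conditional probability less than $\varepsilon$. The frozen volatility is uniformly bounded, and it converges in probability to $\sigma(w)$ at each $r\in(t,s]$. Hence $\log S_s$ converges in law to $\log S_t+\sqrt\theta\,\xi-\theta/2$, with $\xi$ independent of $S_t$.

On $[(t+s)/2,s]$, the frozen volatility satisfies the bounds of Lemma 5 uniformly in $\varepsilon$. Apply that lemma to a multiple of $\psi=g\circ\exp$. Let first $\varepsilon\downarrow0$, using the continuity of $\psi_\delta$, and then $\delta\downarrow0$, using that the limit law has a density. This gives (15). □

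PROOF OF THEOREM 4. We first show that $\dim(\mathcal U\cap\mathcal V)\le2$. Let $g(S_T)=X_T\in\mathcal U$ and $\Theta=\int_t^T\sigma_r^2\,dr$. The process $B$ remains a Brownian motion when the whole path of $\bar B$ is added to the filtration. Conditioning on $\mathcal F_t$ and $\bar B$ therefore gives $P_\Theta g(S_t)=X_t$.

The interior of $\{\theta:P_\theta|g|(x)<\infty\}$ is an interval $(0,\theta^*)$ that does not depend on $x$, and $P_\theta g(x)$ is analytic in $\theta$ there. Since $\Theta$ is conditionally atomless, $\theta\mapsto P_\theta g(S_t)$ takes the value $X_t$ at uncountably many points, and so is constant. The law of $S_t$ has a positive density. Hence $\frac12x^2(P_\theta g)''=\partial_\theta P_\theta g=0$, and $g$ is affine a.e.

Next, let $Y=\log S$ and $h_n=\cos(nY_T)$. Fix $a>0$, put $t_n=T-a/n^2$, and consider the bounded complex martingale
$$M^n_r=\exp\big(\mathrm inY_{t_n}+\mathrm in\sigma_{t_n}(B_r-B_{t_n})-\tfrac12n^2\sigma_{t_n}^2(T-r)\big),\qquad t_n\le r\le T.$$
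The real part of $M^n_T-M^n_{t_n}$ belongs to $\mathcal U$. By continuity of $\sigma$, $M^n_T-e^{\mathrm inY_T}\to0$ in probability, hence in $\mathbf L^2$. Also $|M^n_{t_n}|\to e^{-a\sigma_T^2/2}$. Since $a$ is arbitrary, $\operatorname{dist}(h_n,\mathcal U)\to0$.

Both $\mathcal U$ and $\mathcal V$ are closed. If their sum were closed, the open mapping theorem, applied to the quotient map $\mathcal V\to\mathbf L^2/\mathcal U$, would give $\operatorname{dist}(h_n,\mathcal U\cap\mathcal V)\to0$. By the Riemann–Lebesgue lemma, however, $h_n\to0$ weakly and $\mathbb E[h_n^2]\to1/2$. Such a sequence cannot approach a finite-dimensional subspace. □

## REFERENCES

ACCIAIO, B., LARSSON, M. and SCHACHERMAYER, W. (2017). The space of outcomes of semi-static trading strategies need not be closed. *Finance Stoch.* **21**.

BEIGLBÖCK, M., NUTZ, M. and TOUZI, N. (2017). Complete duality for martingale optimal transport on the line. *Ann. Probab.* **45**.

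BREEDEN, D. and LITZENBERGER, R. (1978). Prices of state-contingent claims implicit in option prices. *J. Business* **51**.

CARR, P. and MADAN, D. (2001). Optimal positioning in derivative securities. *Quant. Finance* **1**.

CVITANIĆ, J., PHAM, H. and TOUZI, N. (1999). Super-replication in stochastic volatility models under portfolio constraints. *J. Appl. Probab.* **36**.

DEBUSSCHE, A. and ROMITO, M. (2014). Existence of densities for the 3D Navier–Stokes equations driven by Gaussian noise. *Probab. Theory Related Fields* **158**.

DELBAEN, F. and SCHACHERMAYER, W. (1994). A general version of the fundamental theorem of asset pricing. *Math. Ann.* **300**.

DELBAEN, F. and SCHACHERMAYER, W. (2006). *The Mathematics of Arbitrage.* Springer.

DOLINSKY, Y. and NEUFELD, A. (2018). Super-replication in fully incomplete markets. *Math. Finance* **28**.

FÖLLMER, H. and KABANOV, YU. (1998). Optional decomposition and Lagrange multipliers. *Finance Stoch.* **2**.

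FOURNIER, N. and PRINTEMS, J. (2010). Absolute continuity for some one-dimensional processes. *Bernoulli* **16**.

FREY, R. and SIN, C. (1999). Bounds on European option prices under stochastic volatility. *Math. Finance* **9**.

GRIPENBERG, G., LONDEN, S.-O. and STAFFANS, O. (1990). *Volterra Integral and Functional Equations.* Cambridge Univ. Press.

HUGONNIER, J. and KRAMKOV, D. (2004). Optimal investment with random endowments in incomplete markets. *Ann. Appl. Probab.* **14**.

İLHAN, A., JONSSON, M. and SIRCAR, R. (2005). Optimal investment with derivative securities. *Finance Stoch.* **9**.

KRAMKOV, D. (1996). Optional decomposition of supermartingales and hedging contingent claims in incomplete security markets. *Probab. Theory Related Fields* **105**.

KRAMKOV, D. and SCHACHERMAYER, W. (1999). The asymptotic elasticity of utility functions and optimal investment in incomplete markets. *Ann. Appl. Probab.* **9**.

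KRAMKOV, D. and SCHACHERMAYER, W. (2003). Necessary and sufficient conditions in the problem of optimal investment in incomplete markets. *Ann. Appl. Probab.* **13**.

NEUFELD, A. (2018). Buy-and-hold property for fully incomplete markets when super-replicating Markovian claims. arXiv:1707.01178.

NUTZ, M., STEBEGG, F. and TAN, X. (2020). Multiperiod martingale transport. *Stochastic Process. Appl.* **130**.

NUTZ, M., WIESEL, J. and ZHAO, L. (2023a). Limits of semistatic trading strategies. *Math. Finance* **33**.

NUTZ, M., WIESEL, J. and ZHAO, L. (2023b). Martingale Schrödinger bridges and optimal semistatic portfolios. *Finance Stoch.* **27**.

RÁSONYI, M. (2026). A note on markets with semi-static trading strategies. arXiv:2608.30558.

SIORPAES, P. (2015). Optimal investment and price dependence in a semi-static market. *Finance Stoch.* **19**.
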